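\documentclass[reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=9mm, label={\upshape(\roman*)}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}[lemma]{Assumption}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hk}{\widehat{k}}
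\newcommand{\hX}{\widehat{X}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\arccot}{\operatorname{arccot}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Optimal Markovian approximations]{Exact asymptotics in H\"older norms for optimal Markovian approximations of stochastic Volterra equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the smallest strong error that can be achieved when the fractional kernel of a stochastic Volterra equation is replaced by a non-negative combination of $N$ exponentials. The coefficients are Lipschitz continuous, the noise does not vanish initially, and $H\in(0,\frac12)$. For all $\beta\in[0,H)$ and $p\geq2$, the minimal errors in $L^p(\Omega;C^\beta([0,T]))$ and $C^\beta([0,T];L^p(\Omega))$ have the order $e^{-\pi\sqrt{2(H-\beta)N}}$ times an explicit power of $N$. We also find the leading constant, in the first norm for every $\beta$ and in the second for $\beta>0$. For equations with different kernels in the drift and in the noise we obtain both optimal exponents, and we show that signed weights or complex nodes cannot improve them.
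\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background and motivation}

Models of rough volatility are built on stochastic Volterra equations
\begin{equation}\label{eq:SVE}
X_t=X_0+\int_0^t k_1(t-s)b(X_s)\dd s+\int_0^t k_2(t-s)\sigma(X_s)\dd W_s
\end{equation}
whose kernels are of the fractional type
\begin{equation}\label{eq:kernel}
k^H(t):=\frac{t^{\alpha-1}}{\Gamma(\alpha)}
=c_\alpha\int_0^\infty e^{-tx}x^{-\alpha}\dd x,
\qquad \alpha:=H+\tfrac12\in(0,1),\quad c_\alpha:=\frac{\sin\pi\alpha}{\pi}.
\end{equation}
The solution is in general not a Markov process. If, however, $k_1=k_2=k^H$ is replaced by an element of
\[
\cS_N:=\Bigl\{t\mapsto\sum_{n=1}^N w_ne^{-\rho_nt}\;:\;w_n,\rho_n\in[0,\infty)\Bigr\},
\]
then the new solution $\hX$ is an affine function of a diffusion with $N$ factors. The cost of working with this \emph{Markovian approximation} grows with $N$. It is therefore natural to ask how small $X-\hX$ can be for a given $N$.

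\subsection{Previous work}

Markovian approximations go back to Carmona and Coutin~\cite{CC} and were developed in~\cite{AE,AK,Harms}, where algebraic rates of convergence were obtained. Bayer and Breneis proved bounds of the form $e^{-a\sqrt N}$ for the kernel error, with $a\approx1.064\,(\frac1H+\frac1{3/2-H})^{-1/2}$ in $L^2(0,T)$~\cite{BB1} and $a\approx2.385\sqrt{H+1/2}$ in $L^1(0,T)$~\cite{BB2}.

Our starting point is the paper of Corneille, Kirchner and Pezzoli Frigerio~\cite{CKP}, which treats H\"older norms. Let $k_j=k^{H_j}$, and set $\kappa_1:=H_1+\frac12-\beta$ and $\kappa_2:=H_2-\beta$. For sinc quadratures with $N_1$ and $N_2$ nodes and sufficiently large~$p$, they bound the error in $C^\beta([0,T];L^p(\Omega))$ by $C(e^{-a_1\sqrt{N_1}}+e^{-a_2\sqrt{N_2}})$ for any
\begin{equation}\label{eq:CKP}
a_1<\pi\sqrt{\frac{1/2-H_1}{1-\beta}\,\kappa_1},\qquad
a_2<\pi\sqrt{\frac{1/2-H_2}{1/2-\beta}\,\kappa_2},
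\end{equation}
see \cite[Theorem~5.11, Remark~5.12]{CKP}. Their pathwise bound holds for H\"older exponents below $\beta-1/p$. Both fractions in \eqref{eq:CKP} are smaller than one. We are not aware of matching lower bounds for any of these rates. For a related problem in discrete time, a root-exponential lower bound is derived from Hankel operators in~\cite{Song}.

Much more is known for rational approximation of $x^\kappa$ on $[0,1]$. After Newman's discovery of root-exponential convergence~\cite{Newman}, exact orders in $L^p$ were found by Vyacheslavov~\cite{Vya} and Andersson~\cite{And}, and the exact constant in the uniform norm by Stahl~\cite{Stahl}. On a half-disc, poles with a tapered density~\cite{TNW} approximate $z^\kappa$ at the rate $e^{-\pi\sqrt{2\kappa N}}$, see~\cite{HHT,XY}. Through the Laplace transform, this suggests the exponent found below. These results do not, however, determine the error of exponential sums on a bounded time interval.

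\subsection{Contributions}

Firstly, we prove an analogue of Stahl's theorem for the fractional kernel. Theorem~\ref{thm:kernel} shows that, for $H\in(0,\frac12)$ and $N\to\infty$,
\begin{equation}\label{eq:introL2}
\inf_{\hk\in\cS_N}\|k^H-\hk\|_{L^2(0,T)}
\sim 2\cos(\pi H)\Bigl(\frac{2N}{H}\Bigr)^{1/4}
\Bigl(\frac{eT}{\sqrt{2HN}}\Bigr)^{H}e^{-\pi\sqrt{2HN}},
\end{equation}
and it gives corresponding formulas for the $L^2$-modulus of continuity of the error.

Secondly, we solve the approximation problem for the nonlinear equation \eqref{eq:SVE} with $k_1=k_2=k^H$. We assume only that $b$ and $\sigma$ are Lipschitz continuous, that $X_0\in L^p(\Omega)$ for the given $p\geq2$, and that $\sigma(X_0)$ is not almost surely zero. For $\beta\in[0,H)$ and $\kappa:=H-\beta$, set
\begin{equation}\label{eq:LA}
L:=\pi\sqrt{2N/\kappa},\qquad
A_N:=2\cos(\pi H)\Bigl(\frac{eT}{\sqrt{2\kappa N}}\Bigr)^{\kappa}e^{-\pi\sqrt{2\kappa N}}.
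\end{equation}
Our main results, Theorems~\ref{thm:holder} and~\ref{thm:uniform}, state that the minimal error over $\cS_N$ is
\begin{align*}
&\sim\mathfrak s_p\sqrt{V_\beta}\,A_N&&\text{in }C^\beta([0,T];L^p(\Omega)),\quad\beta>0,\\
&\sim\mathfrak s_p^*\sqrt{2V_\beta L/e}\,A_N&&\text{in }L^p(\Omega;C^\beta([0,T])),\quad\beta>0,\\
&\asymp\sqrt L\,A_N&&\text{in }C^0([0,T];L^p(\Omega)),\\
&\sim\mathfrak s_p^*\sqrt{2/\pi}\,L\,A_N&&\text{in }L^p(\Omega;C^0([0,T])).
\end{align*}
Here $V_\beta=(\Gamma(1+2\beta)\sin\pi\beta)^{-1}$, and $\mathfrak s_p,\mathfrak s_p^*$ are the norms of $\sigma(X)$ defined in \eqref{eq:sp}.

Thirdly, in the two-kernel setting of \cite{CKP}, Theorem~\ref{thm:two} replaces \eqref{eq:CKP} by
\[
a_1=\pi\sqrt{2\kappa_1},\qquad a_2=\pi\sqrt{2\kappa_2},
\]
up to powers of $N_1$ and $N_2$. This holds for every $p\geq2$, with no loss in the pathwise H\"older exponent. Asymptotically, fewer than half as many nodes are needed as \eqref{eq:CKP} requires. Both exponents are optimal, even among all kernels of linear time-invariant systems of dimensions $N_1$ and $N_2$.

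The upper bounds combine the tapering idea of \cite{TNW} with a quadrature at Bessel zeros, as studied by Ogata~\cite{Ogata}, and a change of variables adapted to the time horizon. (For optimized changes of variables when the measure has compact support in $(0,\infty)$, see~\cite{Koyama}.) The lower bounds rest on a logarithmic integral inequality in the spirit of \cite{Newman,Stahl}. Like \cite{BH}, they use that sums in $\cS_N$ are controlled in the right half-plane by their values on the real axis.

\subsection{Outline}

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:stab} compares the error of the process with the error of the kernel, in both directions. Section~\ref{sec:kernel} is deterministic and contains the quadrature and the lower bounds. The main results are proved in Section~\ref{sec:main}, using a maximal inequality from Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

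\subsection{Notation}

We write $|\cdot|$ for the Euclidean and Frobenius norms, $\|\cdot\|_\op$ for the operator norm, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. We abbreviate $C^\beta(L^q):=C^\beta([0,T];L^q(\Omega))$ and $L^q(C^\beta):=L^q(\Omega;C^\beta([0,T]))$. For $\beta>0$, the $C^\beta$-norm is the sum of the supremum norm and the H\"older seminorm $|\cdot|_{C^\beta}$. By the Kolmogorov--Chentsov theorem, continuous processes satisfy
\begin{equation}\label{eq:KC}
\|Z\|_{L^q(C^{\beta'})}\leq C\|Z\|_{C^\beta(L^q)},\qquad 0\leq\beta'<\beta-1/q .
\end{equation}

Kernels and processes are extended by zero to negative times. For $f\in L^j(0,1)$, $j\in\{1,2\}$, and $h\in(0,1]$, we set $f_h:=f-f(\cdot-h)$ and
\[
\mu_j(f,h):=\|f_h\|_{L^j(0,1)},\qquad
[f]_{j,\beta,\theta}:=\sup_{0<h\leq1}h^{-\beta}\log^\theta(e/h)\,\mu_j(f,h).
\]
We omit $\theta$ if it is zero, and $L^j$ stands for $L^j(0,1)$. Note that
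$\|f\|_{L^j(0,h)}\leq\mu_j(f,h)\leq2\|f\|_{L^j}$.

Positive constants $c,C$ may depend on all fixed parameters, but never on $N$ or on the approximating kernels. The same uniformity applies to $O(\cdot)$ and $o(\cdot)$, which refer to $N\to\infty$. We write $x\sim y$ if $x/y\to1$, and $x\asymp y$ if $c\leq x/y\leq C$.

\subsection{Definitions and setting}

Let $W$ be a $d$-dimensional Brownian motion with respect to a filtration $(\cF_t)$ satisfying the usual conditions. Let $b\colon\bbR^m\to\bbR^m$ and $\sigma\colon\bbR^m\to\bbR^{m\times d}$ be Lipschitz continuous, $p\in[2,\infty)$, and $X_0\in L^p(\Omega,\cF_0,\bbP)$. Let $k_j:=k^{H_j}$ with $H_1\in(-\frac12,\frac12)$ and $H_2\in(0,\frac12)$, and set $\alpha_0:=(H_1+\frac12)\wedge H_2$.

We denote by $X$ the continuous solution of \eqref{eq:SVE}, and by $\hX$ the solution for kernels $\hk_1,\hk_2\in C^1([0,T])$ and the same $X_0$ and $W$. Both exist uniquely, by \cite[Proposition~3.3]{CKP} applied on the events $\{|X_0|\leq n\}$. We put
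\[
Y:=X-\hX,\qquad \Delta_j:=k_j-\hk_j .
\]

\begin{assumption}[One kernel]\label{ass:one}
We have $H_1=H_2=H$, $\hk_1=\hk_2=\hk\in\cS_N$, and $\bbP(\sigma(X_0)\neq0)>0$.
\end{assumption}

In this case we write $k:=k^H$, $\Delta:=k-\hk$, and $\err_N(E):=\inf_{\hk\in\cS_N}\|Y\|_E$ for a normed space $E$ of processes. With a standard normal vector $\zeta$ in $\bbR^d$, independent of $X$, we define
\begin{equation}\label{eq:sp}
\mathfrak s_p:=\sup_{t\in[0,T]}\|\sigma(X_t)\zeta\|_p,\qquad
\mathfrak s_p^*:=\Bigl\|\sup_{t\in[0,T]}\|\sigma(X_t)\|_\op\Bigr\|_p .
\end{equation}

The following two reductions are in force in all auxiliary results and all proofs.

\begin{remark}[$T=1$]\label{rmk:T}
The process $(X_{Tt})_{t\in[0,1]}$ solves \eqref{eq:SVE} with the coefficients $T^{H_1+1/2}b$ and $T^{H_2}\sigma$, and the corresponding rescaling of kernels preserves $\cS_N$. H\"older seminorms change by the factor $T^{-\beta}$. This accounts for the factor $T^\kappa$ in \eqref{eq:LA}. For $\beta>0$ the supremum part of the norm scales differently, but it plays no role. It is dominated by the seminorm because $Y_0=0$, our sharp lower bounds concern the seminorm, and in our sharp upper bounds it is of smaller order.
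\end{remark}

\begin{remark}[All moments are finite]
Let $\Upsilon:=1+|X_0|$ and $\dd\mathbb Q:=\Upsilon^p\dd\bbP/\bbE[\Upsilon^p]$. Then $W$ is a Brownian motion under $\mathbb Q$, and $\|Z\|_{L^p(\bbP)}=\|\Upsilon\|_{L^p(\bbP)}\|Z/\Upsilon\|_{L^p(\mathbb Q)}$ for every $Z$. The processes $X/\Upsilon$ and $\hX/\Upsilon$ solve the equations with the bounded initial value $X_0/\Upsilon$ and the coefficients $b(\Upsilon\,\cdot)/\Upsilon$ and $\sigma(\Upsilon\,\cdot)/\Upsilon$. These coefficients are $\cF_0$-measurable, have unchanged Lipschitz constants, and are bounded at the origin, which is all that we use. The errors and the quantities \eqref{eq:sp} change by the same factor. By the usual Gr\"onwall estimate we may thus assume that $X,\hX\in C^{\alpha_0}(L^q)$ for all $q<\infty$.
\end{remark}

Given $H$ and $\kappa\in(0,1)$, we supplement \eqref{eq:LA} by
\begin{equation}\label{eq:param}
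\begin{gathered}
M:=(\log L)^2,\qquad \tau:=2\kappa L/\pi,\qquad \eta:=L^2e^{-\kappa L},\\
A_{N,\theta}:=(L/e)^\theta A_N=2\sin(\pi\alpha)\,(2e/\tau)^\kappa(L/e)^\theta e^{-\kappa L}.
\end{gathered}
\end{equation}
Note that $\kappa L^2=2\pi^2N$. We always take $N$ sufficiently large. We write $x\lessapprox y$ if $x\leq CL^Cy$, and we call $x$ \emph{negligible} if $|x|\lessapprox\eta e^{-cM}$. Negligible quantities are $o(A_N)$. Finally, for $\beta\in(0,1)$,
\begin{equation}\label{eq:V}
V_\beta:=\frac1\pi\int_0^\infty|1-e^{i\xi}|^2\xi^{-2\beta}\frac{\dd\xi}\xi=\frac1{\Gamma(1+2\beta)\sin\pi\beta}.
\end{equation}

\section{Two-sided stability in H\"older norms}\label{sec:stab}

Write $(f*Z)_t:=\int_0^tf(t-u)Z_u\dd u$ and $(f\star Z)_t:=\int_0^tf(t-u)Z_u\dd W_u$. The increments of these processes over $[t-h,t]$ are $(f_h*Z)_t$ and $(f_h\star Z)_t$. For $q\geq2$, the Minkowski and Burkholder--Davis--Gundy inequalities give
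\begin{equation}\label{eq:BDG}
\begin{split}
\|(f*Z)_t\|_q&\leq\int_0^t|f(t-u)|\|Z_u\|_q\dd u,\\
\|(f\star Z)_t\|_q^2&\leq C\int_0^t|f(t-u)|^2\|Z_u\|_q^2\dd u .
\end{split}
\end{equation}
As in \cite{AK,CKP}, we decompose
\begin{equation}\label{eq:decomp}
\begin{split}
Y&=\Delta_1*b(\hX)+\Delta_2\star\sigma(\hX)+F,\\
F&:=k_1*\bigl(b(X)-b(\hX)\bigr)+k_2\star\bigl(\sigma(X)-\sigma(\hX)\bigr).
\end{split}
\end{equation}
Since $\mu_j(k_j,h)\leq Ch^{\alpha_0}$, we have
\begin{equation}\label{eq:F}
\|F\|_{C^{\alpha_0}(L^q)}\leq C\|Y\|_{C^0(L^q)} .
\end{equation}
The first part of the next result is a variant of \cite[Corollaries~3.9 and~3.12]{CKP}. The second part is its converse.

\begin{proposition}\label{prop:stab}
Let $\beta\in[0,\alpha_0)$ and $q\in[2,\infty)$. There are $c,C>0$ such that:
\begin{enumerate}
\item If $[\Delta_1]_{1,\beta}+[\Delta_2]_{2,\beta}\leq c$, then
\[
\|Y\|_{C^0(L^q)}\leq C\bigl(\|\Delta_1\|_{L^1}+\|\Delta_2\|_{L^2}\bigr),\quad
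\|Y\|_{C^\beta(L^q)}\leq C\bigl([\Delta_1]_{1,\beta}+[\Delta_2]_{2,\beta}\bigr).
\]
\item If Assumption~\ref{ass:one} holds and $\|Y\|_{C^\beta(L^2)}\leq c$, then $[\Delta]_{2,\beta}\leq C\|Y\|_{C^\beta(L^2)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Proof of (i):} The norms $\|e^{-\lambda\,\cdot}k_j\|_{L^j}$ vanish as $\lambda\to\infty$. By \eqref{eq:BDG} we can thus fix $\lambda$ such that $\sup_te^{-\lambda t}\|F_t\|_q\leq\frac12\sup_te^{-\lambda t}\|Y_t\|_q$. Then \eqref{eq:decomp} yields
\[
\|Y\|_{C^0(L^q)}\leq C\bigl(\|\Delta_1\|_{L^1}+\|\Delta_2\|_{L^2}\bigr)\bigl(1+\|X\|_{C^0(L^q)}+\|Y\|_{C^0(L^q)}\bigr).
\]
For small $c$ the last term can be absorbed. This proves the first bound and shows that $\|\hX\|_{C^0(L^q)}\leq C$. The second bound follows from \eqref{eq:BDG}--\eqref{eq:F}.

\textbf{Proof of (ii):} The map $t\mapsto\|\sigma(X_t)\|_2$ is continuous and positive at zero. For small $c$ there are thus $c_0,s_0>0$ with $\|\sigma(\hX_u)\|_2\geq c_0$ on $[0,s_0]$, while $\|b(\hX_u)\|_2\leq C$ on $[0,1]$. For $f\in L^2$, let $\Theta(f):=\|f*b(\hX)+f\star\sigma(\hX)\|_{C^0(L^2)}$. By It\^o's isometry, for $s\leq s_0$ and $t\in[s,1]$,
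\[
c_0\|f\|_{L^2(t-s,t)}\leq\Theta(f)+C\|f\|_{L^1(0,t)}
\leq\Theta(f)+C\|f\|_{L^2(0,t-s)}+C\sqrt s\,\|f\|_{L^2(t-s,t)} .
\]
Fix $s=1/n\leq s_0$ with $C\sqrt s\leq c_0/2$, and take $t=s,2s,\dots,1$ in turn. This gives $\|f\|_{L^2}\leq C\Theta(f)$. For $f=\Delta_h$, the process in $\Theta(f)$ is the increment of $Y-F$ with lag $h$. Hence $\Theta(\Delta_h)\leq Ch^\beta\|Y\|_{C^\beta(L^2)}$ by \eqref{eq:F}.
\end{proof}

\section{Best approximation of the fractional kernel}\label{sec:kernel}

In this section $k=k^H$ with $H\in(-\frac12,\frac12)$, and $\Delta:=k-\hk$. We fix $j\in\{1,2\}$ and $\beta\geq0$ such that
\[
\kappa:=H-\tfrac12+\tfrac1j-\beta>0 .
\]
We also fix $\theta\in\{0,\frac12\}$, where $\theta=\frac12$ is allowed only if $j=2$ and $\beta>0$.

\subsection{A tapered quadrature at Bessel zeros}\label{subsec:upper}

Let $\nu:=-\alpha\in(-1,0)$, let $\sJ_\nu,\mathsf Y_\nu$ be the Bessel functions, and set $\sR:=1+i\mathsf Y_\nu/\sJ_\nu=\mathsf H^{(1)}_\nu/\sJ_\nu$. We use three classical facts, see \cite[\S\S10.5, 10.7, 10.17, 10.21, 10.27]{DLMF}.
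\begin{enumerate}[label=(B\arabic*),leftmargin=11mm]
\item The zeros of $\sJ_\nu$ are real. The positive zeros $z_n=\pi n+O(1)$ are simple, and $\mathsf Y_\nu(z_n)=-2/(\pi z_n\sJ_\nu'(z_n))$.
\item The function $\sR$ is bounded near $0$, and $e^{i\pi\nu}\sR(iy)\in i\bbR$ for $y>0$.
\item As $|u|\to\infty$ in the closed first quadrant, $\sR(u)=2\lambda/(1+\lambda)$ with $\lambda=e^{2i(u-\pi\nu/2-\pi/4)}(1+O(1/|u|))$. In particular, $|\sR(u)|\sim2e^{-2\Im u}$ there as $\Im u\to\infty$.
\end{enumerate}

The density of the nodes on a logarithmic scale is prescribed by the functions
\begin{align*}
Q_0(s)&:=\kappa(L-1-s)+\theta\log\frac{e(1+s)}{L}-L^{-1/2},&&s\geq0,\\
Q(s)&:=\max\{Q_0(|s|),M\}+5M\,\mathbf 1_{\{|s|\leq2M\}},&&s\in\bbR .
\end{align*}
Then $M\leq Q\leq CL$, and $Q=M$ outside $[-L,L]$. Let $\varphi(v):=(2\pi\cosh\frac v2)^{-1}$ and
\[
x(v):=\tau\Bigl(\cosh v-\frac1{\cosh v}\Bigr),\qquad
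u(v):=\frac\tau2\tanh v+\frac1\pi\int_0^v\!\!\int_\bbR\varphi(w-s)Q(s)\dd s\dd w .
\]
Both functions increase from $0$ to $\infty$ on $[0,\infty)$, and $u'\geq M/\pi$ there. We can therefore choose $S\in[L+M,L+M+1]$ with $u(S)-\pi\nu/2-\pi/4\in\pi\bbZ$. With $v_n:=u^{-1}(z_n)$, we define
\begin{equation}\label{eq:rule}
\hk(t):=\sum_{n\colon v_n<S}w_ne^{-x(v_n)t},\qquad
w_n:=\frac{2c_\alpha\,x(v_n)^{-\alpha}\,x'(v_n)}{z_n\,\sJ_\nu'(z_n)^2\,u'(v_n)}>0 .
\end{equation}
Since $\varphi$ is an even probability density on $\bbR$, we have
\[
2u(S)\leq\tau+\frac2\pi\int_0^SQ(s)\dd s
=\tau+\frac2\pi\int_0^LQ_0(s)\dd s+O(M^2)=2\pi N-\frac2\pi\sqrt L+O(M^2).
\]
By (B1) the sum has $u(S)/\pi+O(1)$ terms. Hence $\hk\in\cS_N$.

In what follows we write $v=s+iy$, and we set $y_0:=\frac\pi2-\frac1L$ and
\[
\cR:=\{0\leq s\leq S,\ 0\leq y\leq y_0\}\cup\{M\leq s\leq S,\ 0\leq y\leq\tfrac{3\pi}4\}.
\]
For $0\leq y\leq\frac{3\pi}4$, the function $\Re\varphi(\cdot+iy)$ is an even probability density, and $|\varphi(s+iy)|\leq Ce^{-|s|/2}$. Integrating $u'$ vertically, we find for $y>0$ that
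\begin{equation}\label{eq:Imu}
2\Im u(v)=\tau\Im\tanh v+\frac{2y}\pi Q_y(s),
\end{equation}
where $Q_y$ is the convolution of $Q$ with an even probability density bounded by $Ce^{-|s|/2}$. Such a convolution changes $|s|$ and $\log(1+|s|)$ by $O(1)$ everywhere, and by $o(1)$ for $s\geq M$. As $\kappa<1$, it follows that
\begin{equation}\label{eq:Qy}
M\leq Q_y\leq CL,\qquad Q_y\geq\kappa L+4M\text{ on }[0,M],\qquad Q_y\geq Q_0-o(1)\text{ on }[M,S].
\end{equation}
The first term in \eqref{eq:Imu} is non-negative for $y\leq\frac\pi2$, and it is $o(1)$ for $s\geq M$. Thus $\Im u>0$ in $\cR\cap\{y>0\}$. Moreover, $\Re u\geq0$ in $\cR$. Indeed, $\Re\tanh v\geq0$, while the integral term of $u$ is imaginary for $s=0$ and has a derivative with positive real part. So (B3) applies. We also record that
\begin{equation}\label{eq:x}
x(v)=\tau\cosh s\cos y\,\bigl(1-|\cosh v|^{-2}\bigr)+i\tau\sinh s\sin y\,\bigl(1+|\cosh v|^{-2}\bigr).
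\end{equation}
In particular, we may define $x(v)^{-\alpha}$ on $\cR\setminus\{0\}$ with $\arg x\in[0,\pi]$.

\begin{lemma}\label{lem:contour}
Let $\gamma$ be a polygonal path in $\cR$ from $iy_0$ to $S$ that meets the real axis only at $S$. Then the error of \eqref{eq:rule} is, for $t>0$,
\begin{equation}\label{eq:contour}
\Delta(t)=c_\alpha\Re\int_\gamma e^{-tx(v)}x(v)^{-\alpha}x'(v)\,\sR(u(v))\dd v+c_\alpha\int_{x(S)}^\infty e^{-tx}x^{-\alpha}\dd x .
\end{equation}
Moreover, $|\sR(u(S+iy))|\leq3$ for $0\leq y\leq\frac{3\pi}4$.
\end{lemma}

\begin{proof}
For $s=S$ we have $u'(v)=M/\pi+O(Le^{-M/2})$. By the choice of $S$, the number $\lambda$ in (B3) is then $e^{-2My/\pi}(1+o(1))$. This proves the last claim.

Now take the first integral in \eqref{eq:contour} along $[0,S]$, passing above the poles $v_n$. We have $\Re\sR=1$ on the positive axis. By (B1), the half-residue at $v_n$ contributes $-w_ne^{-x(v_n)t}$. For this path the first term therefore equals $c_\alpha\int_0^{x(S)}e^{-tx}x^{-\alpha}\dd x-\hk(t)$. The integrand is $O(|v|^{1-2\alpha})$ at zero, so the path can be deformed into $[0,iy_0]$ followed by $\gamma$. On $(0,iy_0]$, $x$ is negative and $u$ lies on the positive imaginary axis. By (B2), this segment contributes a purely imaginary number.
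\end{proof}

\begin{proposition}\label{prop:upper}
The kernel \eqref{eq:rule} has the following properties.
\begin{enumerate}
\item If $j=1$, then $[\Delta]_{1,\beta}\leq CNe^{-\pi\sqrt{2\kappa N}}$.
\item If $j=2$ and $\beta>0$, then $[\Delta]_{2,\beta,\theta}\leq(1+o(1))\sqrt{V_\beta}\,A_{N,\theta}$, and $\|\Delta\|_{L^2}$ is negligible.
\item If $j=2$ and $\beta=0$, then $\|\Delta\|_{L^2}\leq(1+o(1))\sqrt{L/\pi}\,A_N$ and $[\Delta]_{2,H/2}\leq e^{-HL/2+CM}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We estimate the parts of \eqref{eq:contour} in the norm $[\,\cdot\,]_{j,\beta,\theta}$. The path always begins with the segment $[iy_0,M+iy_0]$ and ends with a vertical segment at $s=S$.

\textbf{The first segment.} For $y\leq y_0$ and $t\in[0,1]$ we have $-t\Re x\leq\tau\Re(1/\cosh v)$. Furthermore,
\[
\Re\frac1{\cosh v}-\Im\tanh v=\frac{\cos y\,(\cosh s-\sin y)}{\cosh^2s-\sin^2y}\leq\cos y .
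\]
Since $\tau\cos y_0=O(1)$, it follows from (B3), \eqref{eq:Imu} and \eqref{eq:Qy} that $|e^{-tx}\sR(u)|\leq Ce^{-\kappa L-4M}$ on the segment. There we also have $1\leq|x|\lessapprox e^M$ and $|x'|\lessapprox e^M$. The contribution of this segment is thus negligible in $C^1([0,1])$, and hence in $[\,\cdot\,]_{j,\beta,\theta}$.

\textbf{A bound for $s\geq M$.} For $\Re x>0$, direct integration gives
\begin{equation}\label{eq:exp}
\mu_j(e^{-x\,\cdot},h)\leq3|\Re x|^{-1/j}\min\{1,|x|h\}^{1/j}.
\end{equation}
As $\beta<1/j$, this implies $[e^{-x\,\cdot}]_{j,\beta,\theta}\leq C|\Re x|^{-1/j}|x|^\beta\log^\theta|x|$ for $|x|\geq e$. For $s\geq M$ we have $|x|\asymp|x'|\asymp\tau e^s$ and $|\Re x|\asymp\tau e^s|\cos y|$. A segment $\gamma'$ in $\cR\cap\{s\geq M,\ y<\frac\pi2\}$ therefore contributes at most
\begin{equation}\label{eq:piece}
CL^\theta\int_{\gamma'}e^{-\kappa s}\,|\sR(u(v))|\,|\cos y|^{-1/j}\,|\mathrm dv| .
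\end{equation}
Likewise, the last term of \eqref{eq:contour} contributes at most $CL^\theta e^{-\kappa S}$, which is negligible.

\textbf{Proof of (i):} We continue the path to $S+iy_0$ and then to $S$. On the horizontal part, $|\sR(u)|\leq Ce^{-Q_0(s)}\leq Ce^{-\kappa(L-s)}$ and $\cos y_0\geq c/L$. So \eqref{eq:piece} is at most $CL^2e^{-\kappa L}$. The vertical part is negligible by Lemma~\ref{lem:contour}.

\textbf{Proof of (ii) and (iii):} We continue the path through $M+\frac{i\pi}2$ and $S+\frac{i\pi}2$ to $S$. Both vertical parts are negligible by \eqref{eq:piece}, \eqref{eq:Qy} and Lemma~\ref{lem:contour}. On the horizontal part, $x=i\omega$ with $\omega=\tau(\sinh s+1/\sinh s)\sim\tau e^s/2$, and $\log\omega\sim1+s$. The contribution of this part is a Fourier integral
\[
\Phi(t)=\frac1\pi\Re\int e^{-i\omega t}f(\omega)\dd\omega ,
\]
which we consider for all $t\in\bbR$. Here $\log\omega$ ranges over a subinterval of $[M,L+2M]$. By (B3), \eqref{eq:Imu}, \eqref{eq:Qy} and \eqref{eq:param},
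\begin{equation}\label{eq:ampl}
|f(\omega)|\leq(2+o(1))\sin(\pi\alpha)\,\omega^{-\alpha}e^{-Q_0(s)}
=(1+o(1))A_{N,\theta}\,\omega^{-1/2-\beta}\log^{-\theta}\omega .
\end{equation}
Plancherel's identity $\|\Phi\|_{L^2(\bbR)}^2=\frac1\pi\int|f|^2\dd\omega$ now gives both claims on $\|\Delta\|_{L^2}$.

The restriction of $\Phi$ to $(0,1)$ satisfies
\begin{equation}\label{eq:causal}
\mu_2(\Phi|_{(0,1)},h)\leq\|\Phi-\Phi(\cdot-h)\|_{L^2(\bbR)}+\|\Phi\|_{L^2(-h,0)} .
\end{equation}
To bound the last term, we replace the horizontal segment by the path through $M+\frac{3\pi i}4$ and $S+\frac{3\pi i}4$. On this path $\Re x<0$, so that $\|e^{-x\,\cdot}\|_{L^2(-h,0)}$ is bounded by the right-hand side of \eqref{eq:exp}, and \eqref{eq:piece} applies again. The vertical parts are negligible as before. For $y=\frac{3\pi}4$ we have $2\Im u\geq\frac32Q_y-o(1)\geq Q_0+\frac M2-o(1)$. Hence $\sup_hh^{-\beta}\log^\theta(e/h)\|\Phi\|_{L^2(-h,0)}$ is negligible.

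Let $\beta>0$. By \eqref{eq:ampl}, the square of the first term on the right of \eqref{eq:causal}, multiplied by $h^{-2\beta}\log^{2\theta}(e/h)$, is at most
\[
(1+o(1))\frac{A_{N,\theta}^2}\pi\int_{e^M}^\infty|1-e^{i\omega h}|^2(\omega h)^{-2\beta}\Bigl(\frac{\log(e/h)}{\log\omega}\Bigr)^{2\theta}\frac{\dd\omega}\omega .
\]
Now (ii) follows from \eqref{eq:V} and
\begin{equation}\label{eq:logs}
\Bigl|\frac{\log(e/h)}{\log\omega}-1\Bigr|\leq\frac{1+|\log(\omega h)|}M,\qquad\omega\geq e^M .
\end{equation}

Finally, let $\beta=0$ and estimate all parts in $[\,\cdot\,]_{2,H/2}$ instead. In \eqref{eq:piece} this adds the factor $|x|^{H/2}\leq e^{H(L+2M)/2}$. The same factor appears in the Plancherel estimate, because $|1-e^{i\omega h}|\leq2(\omega h)^{H/2}$. The last term of \eqref{eq:contour} contributes at most $Ce^{-HS/2}$. This completes the proof of (iii).
\end{proof}

\subsection{Lower bounds for non-negative weights}\label{subsec:lower}

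In this subsection $j=2$, so that $\kappa=H-\beta$. For $\hk\in\cS_N$, the Laplace transform of $\Delta$ is
\[
E(z):=z^{-\alpha}-r(z),\qquad r(z):=\sum_{n=1}^N\frac{w_n}{z+\rho_n}.
\]
We always relate $s$ and $\omega$ by $\omega=e^s$, and we set
\[
\Lambda(s):=\log\frac{2\sin\pi\alpha}{\omega^\alpha|E(i\omega)|}.
\]
The first lemma limits the total accuracy that $N$ nodes can provide over all frequencies. Here $\log^+x:=\log\max\{x,1\}$.

\begin{lemma}\label{lem:jensen}
For every $\hk\in\cS_N\setminus\{0\}$, we have $\int_\bbR\log^+(e^{\Lambda(s)}-1)\dd s\leq\pi^2(N+1)$.
\end{lemma}

\begin{proof}
Consider
\[
\phi(z):=\frac{z^\alpha r(z)-1}{z^\alpha r(z)-e^{2\pi i\alpha}}.
\]
The points $1$ and $e^{2\pi i\alpha}$ are mirror images in the line $e^{i\pi\alpha}\bbR$. For $\Im z>0$ we have $\arg r(z)\in[-\arg z,0)$, and so $\arg(z^\alpha r(z))\in(\pi\alpha-\pi,\pi\alpha)$. Thus $|\phi|<1$ in the upper half-plane. Moreover, $\phi$ continues analytically across the negative axis. On this axis $|\phi|=1$, and $\phi=1$ only at the poles of $r$.

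The function $U(s,y):=-\log|\phi(e^{s+i(\pi-y)})|$ is non-negative and superharmonic for $0<y<\pi$, and it vanishes for $y=0$. By the Cauchy--Riemann equations, $\arg\phi(-e^s)$ is monotone in $s$, with speed $\partial_yU(s,0)\geq0$. It takes a value in $2\pi\bbZ$ at most $N$ times. Hence $\int_\bbR\partial_yU(s,0)\dd s\leq2\pi(N+1)$.

Let $\chi$ be continuous and compactly supported, with $0\leq\chi\leq U(\cdot,\frac\pi2)$. Let $P$ be the bounded harmonic function in $0<y<\frac\pi2$ with boundary values $0$ below and $\chi$ above. The minimum principle gives $P\leq U$, and thus $\partial_yP\leq\partial_yU$ for $y=0$. Since $\int_\bbR P(s,y)\dd s=\frac{2y}\pi\int_\bbR\chi\dd s$, we obtain $\int_\bbR\chi\dd s\leq\pi^2(N+1)$. The same bound follows for the integral of $U(\cdot,\frac\pi2)$. It remains to note that $|1-e^{2\pi i\alpha}|=2\sin\pi\alpha$, so that $1/|\phi(i\omega)|\geq e^{\Lambda(s)}-1$.
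\end{proof}

To apply this lemma, we must pass from the interval $(0,1)$ to the Laplace transform. We call $\hk\in\cS_N$ \emph{admissible} if $[\Delta]_{2,\beta}\leq\eta$. As $LA_N=o(\eta)$, only admissible kernels compete with those of Proposition~\ref{prop:upper}. Let
\[
a(t):=\Re\arcsin(1/t),\qquad\Re t>0 .
\]
This function is bounded and continuous, and it is harmonic off $(0,1]$. It equals $\frac\pi2$ on $(0,1]$ and tends to zero at $i\bbR\setminus\{0\}$.

\begin{lemma}\label{lem:analytic}
Let $\hk$ be admissible. For $n\in\{0,1\}$ and $|\arg t|\leq\frac\pi4$,
\begin{equation}\label{eq:pointwise}
|\Delta^{(n)}(t)|\lessapprox|t|^{\beta-1/2-n}(1+|t|)\,e^{-\tau a(t)} .
\end{equation}
Consequently, for $h\in(0,1]$, $\delta\in[2h,1]$, $0\leq t_1<t_2\leq1$ and $\omega>0$,
\begin{gather}
\mu_1(\Delta,h)\lessapprox\eta h^{\beta+1/2},\qquad
\|\Delta_h\|_{L^2(\delta,1)}\lessapprox\eta h\delta^{\beta-1},\label{eq:local}\\
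\Bigl|\int_{t_1}^{t_2}e^{-i\omega t}\Delta(t)\dd t\Bigr|\lessapprox\eta\min\bigl\{t_2^{\beta+1/2},\ \omega^{-1}t_1^{\beta-1/2}\bigr\}.\label{eq:osc}
\end{gather}
\end{lemma}

\begin{proof}
Let $D$ and $\widehat K$ be the primitives of $\Delta$ and $\hk$ that vanish at zero. On $(0,1]$ we have $|D(t)|\leq t^{1/2}\mu_2(\Delta,t)\leq\eta t^{\beta+1/2}$. As $\widehat K$ is concave, it follows that $\widehat K(t)\leq Ct^{\beta+1/2}(1+t)$ for all $t>0$. For $\Re z\geq0$ we have $|1-e^{-z}|\leq\min\{2,|z|\}\leq3(1-e^{-|z|})$. Since the weights are non-negative, this gives $|\widehat K(t)|\leq3\widehat K(|t|)$ for $\Re t\geq0$.

Hence $\Psi(t):=t^{-\beta-1/2}(1+t)^{-1}D(t)$ is bounded by $C$ in the right half-plane, and by $\eta=L^2e^{-\pi\tau/2}$ on $(0,1]$. The two-constants theorem yields $|\Psi|\leq CL^2e^{-\tau a}$. The gradient of $a$ with respect to $\log t$ has length $|1-t^2|^{-1/2}$. So $\tau a$ varies by $O(1)$ on the disc of radius $|t|/L^2$ around $t$, and Cauchy's estimates prove \eqref{eq:pointwise}.

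In particular, $|\Delta^{(n)}(t)|\lessapprox\eta t^{\beta-1/2-n}$ on $(0,1]$, and $|\Delta_h(t)|\lessapprox\eta ht^{\beta-3/2}$ on $[2h,1]$. Integration gives \eqref{eq:local} and the first bound in \eqref{eq:osc}. An integration by parts gives the second.
\end{proof}

Let $t_0:=1/\sqrt2$, and define
\[
E_0(\omega):=\int_0^{t_0}e^{-i\omega t}\Delta(t)\dd t,\qquad
g(s):=\omega^{\beta+1/2}s^\theta|E_0(\omega)| .
\]
The next proposition says that the bound \eqref{eq:ampl} cannot be improved on average.

\begin{proposition}\label{prop:core}
Let $\hk$ be admissible, and let $\cI\subseteq[M,L-M]$ have measure at least $L-L^{2/3}$. Then $\int_\cI g(s)\dd s\geq(1-o(1))LA_{N,\theta}$.
\end{proposition}

\begin{proof}
Consider the hyperbola $t(y):=(\frac12+y^2)^{1/2}-iy$, $y\geq0$, which starts at $t_0$. If $2y=\cot\vartheta$ with $\vartheta\in(0,\frac\pi2]$, then $1/t(y)=\sin(\vartheta+i\operatorname{arsinh}\sin\vartheta)$. Thus $a(t(y))=\arccot2y$. For $z>0$, the Laplace integral of $\Delta$ may be taken along $[0,t_0]$ and this hyperbola. By analytic continuation in $z$, we obtain $E(i\omega)=E_0(\omega)+E_1(\omega)$, where $E_1$ is the integral over the hyperbola. By \eqref{eq:pointwise},
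\[
|E_1(\omega)|\lessapprox\int_0^\infty(1+y)e^{-\omega y-\tau\arccot2y}\dd y .
\]

\textbf{Low frequencies.} Let $\ell(\omega):=\min_{y\geq0}(\omega y+\tau\arccot2y)\leq\kappa L$. Splitting the last integral at $y=2\kappa L/\omega$ shows that $|E_1(\omega)|\lessapprox e^{-\ell(\omega)}$ for $\omega\geq1$. Also $|E_0|\leq\eta$. Hence $\Lambda(s)\geq\ell(e^s)-CM$ on $[0,M]$.

The minimum can be computed. We have $\ell(\omega)=\kappa L$ for $\omega\geq2\tau$, and $\ell(2\tau\sin^2\vartheta)=\tau(\vartheta+\sin\vartheta\cos\vartheta)$ for $\vartheta\in(0,\frac\pi2]$. Therefore
\[
\int_0^{2\tau}\ell(\omega)\frac{\dd\omega}\omega=2\tau\int_0^{\pi/2}(\vartheta\cot\vartheta+\cos^2\vartheta)\dd\vartheta=\kappa L(1+2\log2).
\]
Since $\ell(\omega)\leq\sqrt{2\tau\omega}$, the range $\omega\leq1$ contributes $O(\sqrt L)$. We conclude that
\begin{equation}\label{eq:low}
\int_0^M\Lambda(s)\dd s\geq\kappa L\bigl(M+\log(2e/\tau)\bigr)-C\sqrt L .
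\end{equation}

\textbf{High frequencies.} Let $s\in[M,L-M]$ and $\widetilde g(s):=\omega^{\beta+1/2}s^\theta|E(i\omega)|$. From $\arccot2y\geq\frac\pi2-2y$ we get $|E_1(\omega)|\lessapprox\eta/\omega$. As $\beta<\frac12$, the difference $\widetilde g-g$ is negligible. Using \eqref{eq:osc} on $(0,1/\omega)$ and on $(1/\omega,t_0)$, we see that $\widetilde g\lessapprox A_{N,\theta}$. By \eqref{eq:param},
\[
\Lambda(s)=\kappa(L-s)-\kappa\log\frac{2e}\tau+\theta\log\frac{es}L-\log\frac{\widetilde g(s)}{A_{N,\theta}} .
\]
In particular, $e^{-\Lambda}\lessapprox e^{-\kappa M}$. We integrate this identity, use $\int_0^L\log(es/L)\dd s=0$, and add \eqref{eq:low}. The terms $\kappa LM$ and $\kappa L\log(2e/\tau)$ cancel, and we obtain
\[
\int_0^{L-M}\Lambda(s)\dd s\geq\frac{\kappa L^2}2-\int_M^{L-M}\log\frac{\widetilde g(s)}{A_{N,\theta}}\dd s-C\sqrt L .
\]

\textbf{Conclusion.} We have $\log^+(e^\Lambda-1)\geq\Lambda-\min\{\log2,2e^{-\Lambda}\}$. By Lemma~\ref{lem:jensen}, the left-hand side of the last display is thus at most $\pi^2N+CM$. Since $\kappa L^2/2=\pi^2N$, the integral of $\log(\widetilde g/A_{N,\theta})$ over $[M,L-M]$ is at least $-C\sqrt L$. The integrand is at most $C\log L$, so the integral over $\cI$ is at least $-o(L)$. Jensen's inequality gives the claim for $\widetilde g$, and hence for $g$.
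\end{proof}

For the pathwise uniform norm, we also need to know how the error is spread over the time scales. Let $J:=\lfloor\sqrt L\rfloor$ and
\begin{equation}\label{eq:blocks}
\delta_l:=e^{-lL/J},\qquad d_l:=\|\Delta\|_{L^2(\delta_{l+1},\,e^{-M}\delta_l)} .
\end{equation}

\begin{corollary}\label{cor:lower}
Let $\hk$ be admissible.
\begin{enumerate}
\item If $\beta>0$, there is $h\in(0,e^{-M/2}]$ such that
\[
\mu_2(\Delta,h)\geq(1-o(1))\sqrt{V_\beta}\,A_{N,\theta}\,h^\beta\log^{-\theta}(e/h).
\]
\item If $\beta=0$, then
\[
\|\Delta\|_{L^2}\geq(1-o(1))\sqrt{L/\pi}\,A_N,\qquad
\sum_{l=3}^{J-1}d_l\geq(1-o(1))\sqrt{JL/\pi}\,A_N .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
\textbf{Proof of (i):} Let $\Theta:=\sup_{h\leq e^{-M/2}}h^{-\beta}\log^\theta(e/h)\mu_2(\Delta,h)$. By \eqref{eq:pointwise}, $\|\Delta\|^2_{L^2(t_0-h,t_0)}\lessapprox\eta^2h$ for $h\leq e^{-M/2}$. For these $h$, Plancherel's identity gives
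\begin{align*}
\frac1\pi\int_0^\infty|1-e^{i\omega h}|^2|E_0(\omega)|^2\dd\omega
&\leq\mu_2(\Delta,h)^2+\|\Delta\|_{L^2(t_0-h,t_0)}^2\\
&\leq\bigl(\Theta^2+o(A_N^2)\bigr)h^{2\beta}\log^{-2\theta}(e/h).
\end{align*}
Multiply by $h^{-2\beta-1}\log^{2\theta}(e/h)$ and integrate over $h\in[e^{-L},e^{-M/2}]$. For $s\in[M,L-M]$, the product $\omega h$ then covers $[e^{-M},e^{M/2}]$. By \eqref{eq:V} and \eqref{eq:logs},
\[
(V_\beta-o(1))\int_M^{L-M}g(s)^2\dd s\leq\bigl(\Theta^2+o(A_N^2)\bigr)L .
\]
The claim follows from Proposition~\ref{prop:core} and the Cauchy--Schwarz inequality.

\textbf{Proof of (ii):} Let $\cI_l:=[lL/J+2M,(l+1)L/J-M]$. For $s\in\cI_l$ we have $\omega\delta_{l+1}\leq e^{-M}$ and $\omega e^{-M}\delta_l\geq e^M$. By \eqref{eq:osc}, $g(s)$ changes by a negligible amount if the integral defining $E_0$ is restricted to $(\delta_{l+1},e^{-M}\delta_l)$. The Cauchy--Schwarz inequality and Plancherel's identity then give
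\[
\int_{\cI_l}g(s)\dd s\leq\sqrt{\pi L/J}\,d_l+o(A_N)L/J .
\]
Proposition~\ref{prop:core} with $\cI=\bigcup_{l=3}^{J-1}\cI_l$ proves the second bound. The first follows from it, because $\sum_{l=3}^{J-1}d_l\leq\sqrt J\,\|\Delta\|_{L^2}$.
\end{proof}

\begin{theorem}\label{thm:kernel}
Let $H\in(0,\frac12)$. Then \eqref{eq:introL2} holds for every $T\in(0,\infty)$. Moreover, for $T=1$, $\beta\in(0,H)$, $\kappa=H-\beta$ and $\theta\in\{0,\frac12\}$,
\[
\inf_{\hk\in\cS_N}[k^H-\hk]_{2,\beta,\theta}\sim\sqrt{V_\beta}\,A_{N,\theta}.
\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:upper} gives the upper bounds, and it shows that the infima may be restricted to admissible kernels. Corollary~\ref{cor:lower} gives the lower bounds. The dependence on $T$ follows by scaling.
\end{proof}

\subsection{Lower bounds for general linear systems}

A rank argument loses a power of $N$, but it needs no positivity. We say that $\hk$ has \emph{order at most $N$} if $\hk(t)=\mathbf a^\top e^{-t\mathbf A}\mathbf b$ with $\mathbf A\in\bbR^{N\times N}$ and $\mathbf a,\mathbf b\in\bbR^N$. This class contains $\cS_N$ and allows signed weights, complex nodes and polynomial factors. Let
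\[
B(s,t):=\int_0^s\bigl(\Delta(u)-\Delta(u+t)\bigr)\dd u ,
\]
which is symmetric in $s$ and $t$.

\begin{proposition}\label{prop:rank}
Suppose that $\hk$ has order at most $N$ and that $|B(s,t)|\leq\Theta\,(st)^{(\alpha-\kappa)/2}$ for $s,t\in(0,\frac12]$. Then $\Theta\geq cN^{-4}e^{-\pi\sqrt{2\kappa N}}$.
\end{proposition}

\begin{proof}
Choose $t_1,\dots,t_{N+1}\in(0,\frac12]$ that maximize $\prod_it_i^\kappa\prod_{i<l}\bigl(\frac{t_i-t_l}{t_i+t_l}\bigr)^2$. Then $t_i$ maximizes $P_i(t):=t^\kappa\prod_{l\neq i}\bigl(\frac{t-t_l}{t+t_l}\bigr)^2$ on $(0,\frac12]$. Following \cite{Newman}, we average $\log P_i$ over $[e^{-L}/2,1/2]$ with respect to $\dd t/t$, and use $\int_0^\infty\log\bigl|\frac{1+t}{1-t}\bigr|\frac{\dd t}t=\frac{\pi^2}2$. This gives
\[
P_i(t_i)\geq2^{-\kappa}e^{-\kappa L/2-\pi^2N/L}=2^{-\kappa}e^{-\kappa L}.
\]

The contribution of $\hk$ to $B(s,t)$ is $\int_0^s\!\int_0^t\hk'(u+v)\dd v\dd u$, a kernel of rank at most $N$. So its matrix at the points $t_i$ annihilates some $\xi\in\bbR^{N+1}\setminus\{0\}$. With $\Xi(x):=\sum_l\xi_l(1-e^{-xt_l})$, we obtain from \eqref{eq:kernel} that
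\[
c_\alpha\int_0^\infty\Xi(x)^2x^{-1-\alpha}\dd x=\sum_{l,n}\xi_l\xi_nB(t_l,t_n)\leq\Theta(N+1)^2\xi_i^2t_i^{\alpha-\kappa},
\]
where $i$ is an index that maximizes $\xi_i^2t_i^{\alpha-\kappa}$.

Let $\delta:=t_i/N$, and note that $x^{-1-\alpha}\geq\delta^{1+\alpha}e^{-2\delta x}$. By M\"untz's formula, the squared distance in $L^2(0,\infty)$ from $e^{-\lambda x}$ to the span of functions $e^{-\lambda_lx}$ is $\frac1{2\lambda}\prod_l\bigl(\frac{\lambda-\lambda_l}{\lambda+\lambda_l}\bigr)^2$. We apply it with $\lambda=t_i+\delta$ and the exponents $\delta$ and $t_l+\delta$, $l\neq i$. The shift by $\delta$ decreases each of the $N+1$ quotients by at most the factor $1+2/N$. Hence the integral above is at least $cN^{-2}\xi_i^2t_i^{\alpha-\kappa}P_i(t_i)$, and the claim follows.
\end{proof}

\begin{remark}
We have $|B|\leq2\|\Delta\|_{L^1}$. Propositions~\ref{prop:upper}(i) and~\ref{prop:rank} with $\beta=0$ thus show that the minimal $L^1(0,T)$-error is $\exp\bigl(-\pi\sqrt{(2H+1)N}+O(\log N)\bigr)$ for all $H\in(-\frac12,\frac12)$. The optimal value of the factor $2.385$ in \cite{BB2} is therefore $\pi\sqrt2\approx4.443$.
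\end{remark}

\section{Optimal Markovian approximations for stochastic Volterra equations}\label{sec:main}

In Subsections~\ref{subsec:holder} and~\ref{subsec:uniform}, Assumption~\ref{ass:one} holds and $\kappa=H-\beta$. We write
\[
Y=I+R,\qquad I:=\Delta\star\sigma(\hX),\qquad R:=\Delta*b(\hX)+F .
\]
As $[\Delta]_{2,H}<\infty$, the paths of $I$ are H\"older continuous of every order below $H$.

For the lower bounds it suffices to consider sequences of kernels whose error is at most $CLA_N$. By Proposition~\ref{prop:stab}(ii), such kernels are admissible for large $N$. So are the kernels of Proposition~\ref{prop:upper}(ii) and~(iii).

\subsection{Exact asymptotics in H\"older norms}\label{subsec:holder}

We first show that short increments of the error are conditionally Gaussian to leading order.

\begin{lemma}\label{lem:gauss}
Let $\hk$ be admissible and $q\in[2,\infty)$.
\begin{enumerate}
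\item We have $\|R\|_{C^H(L^q)}\lessapprox\eta$ and $\|R\|_{L^q(C^0)}\leq C\|\Delta\|_{L^2}$.
\item Let $\beta>0$ and $\eps\in(0,1)$. For $0<h\leq t\leq1$, set $\delta:=2h^{1-\eps}$, $t':=(t-\delta)\vee0$ and $G_{t,h}:=\int_{t'}^t\Delta_h(t-u)\dd W_u$. There is $c>0$, independent of $q$, such that
\begin{equation}\label{eq:gauss}
\bigl\|Y_t-Y_{t-h}-\sigma(\hX_{t'})G_{t,h}\bigr\|_q\lessapprox\eta h^{\beta+c}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:stab}(i) and \eqref{eq:F}, we have $\|\hX\|_{C^\beta(L^q)}\leq C$ and $\|F\|_{C^H(L^q)}\leq C\|\Delta\|_{L^2}$ for every $q$. The first bound in (i) now follows from \eqref{eq:local}. The second follows from \eqref{eq:KC} and $|\Delta*b(\hX)|\leq\|\Delta\|_{L^2}\|b(\hX)\|_{L^2(0,1)}$.

The random variable in \eqref{eq:gauss} equals
\[
R_t-R_{t-h}+\int_0^{t'}\Delta_h(t-u)\sigma(\hX_u)\dd W_u+\int_{t'}^t\Delta_h(t-u)\bigl(\sigma(\hX_u)-\sigma(\hX_{t'})\bigr)\dd W_u .
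\]
By (i), \eqref{eq:BDG} and \eqref{eq:local}, its norm is $\lessapprox\eta(h^H+h\delta^{\beta-1}+h^\beta\delta^\beta)$. This proves (ii) with $c=\min\{H-\beta,\eps(1-\beta),(1-\eps)\beta\}$.
\end{proof}

\begin{theorem}\label{thm:holder}
Let $H\in(0,\frac12)$, $\beta\in(0,H)$, $p\in[2,\infty)$ and $T\in(0,\infty)$. Let $b,\sigma$ be Lipschitz continuous, $X_0\in L^p(\Omega,\cF_0,\bbP)$, and let Assumption~\ref{ass:one} hold. Define $L$ and $A_N$ by \eqref{eq:LA} with $\kappa=H-\beta$. Then, as $N\to\infty$,
\begin{align}
\err_N\bigl(C^\beta([0,T];L^p(\Omega))\bigr)&\sim\mathfrak s_p\sqrt{V_\beta}\,A_N,\label{eq:main1}\\
\err_N\bigl(L^p(\Omega;C^\beta([0,T]))\bigr)&\sim\mathfrak s_p^*\sqrt{2V_\beta L/e}\,A_N.\label{eq:main2}
\end{align}
The kernels \eqref{eq:rule} with $j=2$ attain these asymptotics, for $\theta=0$ and $\theta=\frac12$, respectively.
\end{theorem}

\begin{proof}
For admissible kernels, Proposition~\ref{prop:stab}(i) and \eqref{eq:KC} show that
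\begin{equation}\label{eq:sigmaconv}
\|\sigma(\hX)-\sigma(X)\|_{L^q(C^0)}\to0\qquad\text{for every }q<\infty .
\end{equation}
The vector $G_{t,h}$ is independent of $\cF_{t'}$ and has the law of $\|\Delta_h\|_{L^2(0,t-t')}\,\zeta$.

\textbf{Upper bound in \eqref{eq:main1}.} Take the kernel of Proposition~\ref{prop:upper}(ii) with $\theta=0$, and let $\eps=\frac12$. Both $\|Y\|_{C^0(L^p)}$ and the left-hand side of \eqref{eq:gauss} are at most $C\|\Delta\|_{L^2}$, which is negligible. A weighted geometric mean of the two bounds shows that the left-hand side of \eqref{eq:gauss} is $o(A_N)h^\beta$, uniformly in $t$ and $h$. Hence
\[
\|Y_t-Y_{t-h}\|_p\leq(\mathfrak s_p+o(1))\mu_2(\Delta,h)+o(A_N)h^\beta\leq(\mathfrak s_p+o(1))\sqrt{V_\beta}\,A_Nh^\beta .
\]

\textbf{Upper bound in \eqref{eq:main2}.} Now take $\theta=\frac12$. For every $q$, the processes $R$ and $I$ are negligible in $C^0(L^q)$. Their norms in $C^H(L^q)$ and $C^\beta(L^q)$, respectively, are $\lessapprox\eta$. By interpolation and \eqref{eq:KC}, both $\|R\|_{L^p(C^\beta)}$ and $\|I\|_{L^p(C^0)}$ are negligible. For fixed $\delta>0$, we therefore have
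\[
\|Y\|_{L^p(C^\beta)}\leq\Bigl\|\sup_{0<t-s\leq\delta}\frac{|I_t-I_s|}{(t-s)^\beta}\Bigr\|_p+o(A_N).
\]
We apply Lemma~\ref{lem:max}(i) with $Z=\sigma(\hX)$ and $f=\Delta/[\Delta]_{2,\beta,1/2}$. Letting $N\to\infty$ and then $\delta\to0$, we obtain the bound $(\sqrt2\,\mathfrak s_p^*+o(1))\sqrt{V_\beta}\,A_{N,1/2}$.

\textbf{Lower bound in \eqref{eq:main1}.} Let $\hk$ be admissible, and take $h\leq e^{-M/2}$ from Corollary~\ref{cor:lower}(i). Fix $\eps\in(0,1)$ and let $\delta=2h^{1-\eps}$. By \eqref{eq:local}, for either value of $\theta$,
\begin{equation}\label{eq:varsigma}
\varsigma:=\|\Delta_h\|_{L^2(0,\delta)}\geq(1-o(1))\sqrt{V_\beta}\,A_{N,\theta}\,h^\beta\log^{-\theta}(e/h).
\end{equation}
Take $\theta=0$. By \eqref{eq:gauss}, $\|Y_t-Y_{t-h}\|_p\geq\varsigma\|\sigma(\hX_{t-\delta})\zeta\|_p-o(\varsigma)$ for all $t\in[\delta,1]$. We take the supremum over $t$ and use \eqref{eq:sigmaconv}, the continuity of $X$ in $L^p(\Omega)$, and $\delta\to0$.

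\textbf{Lower bound in \eqref{eq:main2}.} Take $\theta=\frac12$, $n:=\lfloor1/\delta\rfloor$ and $t_i:=i\delta$. The vectors $\zeta_i:=G_{t_i,h}/\varsigma$, $1\leq i\leq n$, are independent and standard normal. Use \eqref{eq:gauss} with $q>2/c$. The maximum of the $n$ remainders then has $L^q$-norm $\lessapprox\eta h^{\beta+c/2}$, and so this norm is $o(\varsigma)$. Consequently,
\begin{equation}\label{eq:maxlower}
h^\beta\bigl\||Y|_{C^\beta}\bigr\|_p\geq\varsigma\Bigl\|\max_{i\leq n}|\sigma(\hX_{t_{i-1}})\zeta_i|\Bigr\|_p-o(\varsigma).
\end{equation}

Fix a unit vector $\xi\in\bbR^d$, a subinterval of $[0,1]$, and $\eps'\in(0,1)$. The event $|\zeta_i/\sqrt{2\log n}-\xi|<\eps'$ has probability at least $n^{-1+c'}$ for some $c'>0$. With probability tending to one, it thus occurs for some $i$ with $t_{i-1}$ in the subinterval. We apply this to finite nets of unit vectors and subintervals. By \eqref{eq:sigmaconv} and the continuity of $\sigma(X)$, we obtain
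\[
\Bigl(\sup_t\|\sigma(X_t)\|_\op-\frac{\max_i|\sigma(\hX_{t_{i-1}})\zeta_i|}{\sqrt{2\log n}}\Bigr)_+\longrightarrow0
\]
in probability, and hence in $L^p(\Omega)$ by dominated convergence. Since $\log n\sim(1-\eps)\log(e/h)$, the bounds \eqref{eq:varsigma} and \eqref{eq:maxlower} give
\[
\bigl\||Y|_{C^\beta}\bigr\|_p\geq(1-o(1))\,\mathfrak s_p^*\sqrt{2(1-\eps)V_\beta}\,A_{N,1/2}.
\]
As $\eps$ was arbitrary, the proof is complete.
\end{proof}

\subsection{Exact asymptotics in uniform norms}\label{subsec:uniform}

For $\beta=0$, all time scales contribute to the supremum of the error. We capture this by a comparison with a branching random walk, a standard device for logarithmically correlated Gaussian fields.

\begin{theorem}\label{thm:uniform}
Let the assumptions of Theorem~\ref{thm:holder} hold, but with $\beta=0$ and $\kappa=H$. Then, as $N\to\infty$,
\begin{align}
\err_N\bigl(C^0([0,T];L^p(\Omega))\bigr)&\asymp\sqrt L\,A_N,\label{eq:main3}\\
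\err_N\bigl(L^p(\Omega;C^0([0,T]))\bigr)&\sim\mathfrak s_p^*\sqrt{2/\pi}\,L\,A_N.\label{eq:main4}
\end{align}
If $b=0$ and $\sigma$ is constant, then the error in \eqref{eq:main3} is $\sim\mathfrak s_p\sqrt{L/\pi}\,A_N$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:stab} and Theorem~\ref{thm:kernel} give \eqref{eq:main3}. If $b=0$ and $\sigma$ is constant, then $\|Y\|_{C^0(L^p)}=\mathfrak s_p\|\Delta\|_{L^2}$, which gives the last claim.

\textbf{Upper bound in \eqref{eq:main4}.} Take the kernel of Proposition~\ref{prop:upper}(iii), and let $\eps>0$. Choose $\beta'<H/2$ with $(1+\eps)\beta'>H/2$. By Proposition~\ref{prop:stab}(i) and \eqref{eq:KC}, $\|Y\|_{L^q(C^{\beta'})}\leq Ce^{-HL/2+CM}$ for every $q$. In particular, \eqref{eq:sigmaconv} holds. Moreover, replacing $\sup|Y|$ by the maximum over $n=\lceil e^{(1+\eps)L}\rceil$ equidistant points causes an error $o(A_N)$ in $L^p(\Omega)$. Lemmas~\ref{lem:gauss}(i) and~\ref{lem:max}(ii) now yield
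\[
\|Y\|_{L^p(C^0)}\leq(\mathfrak s_p^*+o(1))\sqrt{2(1+\eps)L}\,\|\Delta\|_{L^2}+o(A_N).
\]
We insert the bound for $\|\Delta\|_{L^2}$ and let $\eps\to0$.

\textbf{Lower bound in \eqref{eq:main4}: the Gaussian part.} Suppose that $\|Y\|_{L^p(C^0)}\leq CLA_N$, so that $\hk$ is admissible. Recall \eqref{eq:blocks}, let $n:=\lfloor e^{L/J}/4\rfloor$, and set
\[
\bbT:=\Bigl\{\sum_{l=3}^{J-1}2n_l\delta_l\;:\;n_l\in\{0,\dots,n-1\}\Bigr\}\subseteq[0,\delta_2].
\]
Two points whose digits first differ at the index $l$ have distance $h\geq\delta_l$. Let $s_i:=2i\delta_1$ and $t_i:=s_i+\delta_1$, for all $i\geq0$ with $s_{i+1}\leq1$. Define
\[
G^i_r:=\int_{s_i}^{t_i+r}\Delta(t_i+r-u)\dd W_u,\qquad r\in\bbT .
\]
For two points as above and a unit vector $\xi$, the increment of $\xi\cdot G^i$ has variance at least
\[
\|\Delta\|^2_{L^2(0,e^{-M}\delta_l)}+\|\Delta-\Delta(\cdot+h)\|^2_{L^2(0,e^{-M}\delta_l)}\geq2\sum_{l'=l}^{J-1}d_{l'}^2-2\varrho^2 .
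\]
Here $\varrho$ is negligible and independent of the points, because $\|\Delta(\cdot+h)\|_{L^2(0,e^{-M}\delta_l)}\lessapprox\eta e^{-M/2}$ by \eqref{eq:pointwise}.

The first term on the right is the corresponding increment variance of the branching random walk $\sum_ld_l\,\zeta_{n_3,\dots,n_l}$, built from independent standard normal variables. Choosing the digits greedily shows that its expected maximum is at least $(1-o(1))\sqrt{2\log n}\sum_ld_l$. Now add independent $\mathcal N(0,\varrho^2)$ variables to the $\xi\cdot G^i_r$. Since $|\bbT|\leq e^L$, this increases the expected maximum by at most $\sqrt{2L}\,\varrho$. By the Sudakov--Fernique inequality \cite[Chapter~3]{LT}, a centered Gaussian vector with larger increment variances has a larger expected maximum. Together with Corollary~\ref{cor:lower}(ii), this gives
\begin{equation}\label{eq:SF}
\mathfrak m:=\bbE\max_{r\in\bbT}\xi\cdot G^i_r\geq(1-o(1))\sqrt{2/\pi}\,L\,A_N .
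\end{equation}

Let $\xi_i$ be an $\cF_{s_i}$-measurable unit right singular vector of $\sigma(X_{s_i})$ for its largest singular value, and let $O_i:=\max_{r,r'\in\bbT}\xi_i\cdot(G^i_r-G^i_{r'})$. Each $O_i$ is $\cF_{s_{i+1}}$-measurable, and its conditional law given $\cF_{s_i}$ is deterministic and independent of $i$. So the $O_i$ are i.i.d., with mean $2\mathfrak m$. They are distributed as a seminorm of a Gaussian vector, whence $\bbE[O_i^2]\leq C\mathfrak m^2$, see \cite[Chapter~3]{LT}. By the Paley--Zygmund inequality, $\bbP(O_i\geq2(1-\eps)\mathfrak m)\geq c\eps^2$ for $\eps\in(0,1)$. With probability tending to one, any fixed subinterval of $[0,1]$ therefore contains an $s_i$ with $O_i\geq2(1-\eps)\mathfrak m$.

\textbf{Lower bound in \eqref{eq:main4}: the remainder.} Let $r>r'$ in $\bbT$, $h:=r-r'$ and $t:=t_i+r$. Then $Y_t-Y_{t-h}-\sigma(X_{s_i})(G^i_r-G^i_{r'})$ is the sum of $R_t-R_{t-h}$ and
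\begin{equation}\label{eq:rem}
\int_0^{s_i}\Delta_h(t-u)\sigma(\hX_u)\dd W_u+\int_{s_i}^t\Delta_h(t-u)\bigl(\sigma(\hX_u)-\sigma(X_{s_i})\bigr)\dd W_u .
\end{equation}
By Lemma~\ref{lem:gauss}(i) and \eqref{eq:KC}, $\sup_{|t-s|\leq\delta_2}|R_t-R_s|$ is negligible in $L^p(\Omega)$. With probability tending to one, we have
\[
\sup|X|\leq L,\qquad\sup|Y|\leq L^{-10},\qquad\sup_{|t-s|\leq2\delta_1}|X_t-X_s|\leq L^{-10}.
\]
By \eqref{eq:local}, $\|\Delta_h\|_{L^2(\delta_1,1)}\lessapprox\eta\delta_2/\delta_1=\eta\delta_1$. On the above event, the integrand of \eqref{eq:rem} thus has $L^2(0,t)$-norm at most $CL^{-10}\eta$. There are at most $e^{3L}$ triples $(i,r,r')$. By \eqref{eq:expineq}, with probability tending to one, all the integrals \eqref{eq:rem} are bounded by $L^{-9}\eta=o(A_N)$. Hence, again with probability tending to one,
\[
2\sup_t|Y_t|\geq\max_i\|\sigma(X_{s_i})\|_\op\,O_i-A_N .
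\]
Since $\sigma(X)$ is continuous, it follows that $(\sup_t\|\sigma(X_t)\|_\op-\sup_t|Y_t|/\mathfrak m)_+\to0$ in probability, and then in $L^p(\Omega)$. Now \eqref{eq:SF} completes the proof.
\end{proof}

\subsection{Two distinct kernels}

We finally return to the setting of \cite[Theorems~5.7 and~5.11]{CKP}, in which the two kernels are approximated separately.

\begin{theorem}\label{thm:two}
Let $H_1\in(-\frac12,\frac12)$, $H_2\in(0,\frac12)$, $\beta\in[0,(H_1+\frac12)\wedge H_2)$, $p\in[2,\infty)$ and $T\in(0,\infty)$. Set $\kappa_1:=H_1+\frac12-\beta$ and $\kappa_2:=H_2-\beta$.
\begin{enumerate}
\item Let $b,\sigma$ be Lipschitz continuous and $X_0\in L^p(\Omega,\cF_0,\bbP)$. For all sufficiently large $N_1,N_2$ there are $\hk_j\in\cS_{N_j}$, depending only on $H_j,\beta,T$ and $N_j$, such that
\[
\|X-\hX\|_{C^\beta([0,T];L^p(\Omega))}\leq C\bigl(N_1e^{-\pi\sqrt{2\kappa_1N_1}}+N_2^{1/4}e^{-\pi\sqrt{2\kappa_2N_2}}\bigr).
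\]
If $\beta>0$, the same bound holds in $L^p(\Omega;C^\beta([0,T]))$.
\item Let $m=d=1$ and $b\equiv\sigma\equiv1$. For all kernels $\hk_j$ of order at most $N_j$, the error in either norm is at least
\[
c\bigl(N_1^{-4}e^{-\pi\sqrt{2\kappa_1N_1}}+N_2^{-4}e^{-\pi\sqrt{2\kappa_2N_2}}\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Proof of (i):} Let $\hk_j$ be the kernel \eqref{eq:rule} for the parameters $j,H_j,\beta,N_j$. Take $\theta=\frac12$ if $j=2$ and $\beta>0$, and $\theta=0$ otherwise. The first claim follows from Propositions~\ref{prop:upper} and~\ref{prop:stab}(i), with any $q<\infty$ in place of $p$.

Let $\beta>0$. Then all moments of $\sup|\hX|$ are bounded, by \eqref{eq:KC}. We estimate the three terms of \eqref{eq:decomp} in $L^p(C^\beta)$. For the first, $|\Delta_1*b(\hX)|_{C^\beta}\leq[\Delta_1]_{1,\beta}\sup|b(\hX)|$. The second is bounded by $C[\Delta_2]_{2,\beta,1/2}$, by Lemma~\ref{lem:max}(i) with a fixed small $\delta$ and the triangle inequality for longer increments. For the third, we use \eqref{eq:F} and \eqref{eq:KC} with large $q$.

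\textbf{Proof of (ii):} It suffices to bound $\Theta:=\|Y\|_{C^\beta(L^2)}$ from below. We have
\[
\Bigl|\int_{t-h}^t\Delta_1(u)\dd u\Bigr|^2+\|(\Delta_2)_h\|_{L^2(0,t)}^2=\|Y_t-Y_{t-h}\|_2^2\leq4\Theta^2h^{2\beta}.
\]
Let $B_j$ be the function $B$ of Proposition~\ref{prop:rank} for $\Delta_j$. Then $|B_1(s,t)|\leq4\Theta s^\beta$ and $|B_2(s,t)|\leq s^{1/2}\mu_2(\Delta_2,t)\leq2\Theta s^{1/2}t^\beta$. By symmetry, $|B_j(s,t)|\leq4\Theta(st)^{(H_j+1/2-\kappa_j)/2}$ for $j\in\{1,2\}$. Proposition~\ref{prop:rank} gives the claim.
\end{proof}

\begin{remark}
Three finer points are not settled here: the constant in \eqref{eq:main3} for general coefficients, the exact power of $N_1$ in Theorem~\ref{thm:two}, and whether kernels of order at most $N$ outside $\cS_N$ can improve the prefactors. The rule \eqref{eq:rule} is designed for the limit $N\to\infty$, and we make no claim about its accuracy for small $N$.
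\end{remark}

\appendix

\section{A maximal inequality for stochastic convolutions}\label{app}

A continuous local martingale $\mathcal M$ with $\mathcal M_0=0$ satisfies $\bbP(\mathcal M_1>y,\ \langle\mathcal M\rangle_1\leq v^2)\leq e^{-y^2/(2v^2)}$, see \cite[Chapter~IV]{RY}. We apply this in the directions of a finite net of the unit sphere of $\bbR^m$. For $\eps\in(0,1)$, $y,v>0$ and every It\^o integrable matrix-valued process $\Psi$, we obtain
\begin{equation}\label{eq:expineq}
\bbP\Bigl(\Bigl|\int_0^1\Psi_u\dd W_u\Bigr|>y,\ \int_0^1\|\Psi_u\|_\op^2\dd u\leq v^2\Bigr)\leq C_\eps\exp\Bigl(-\frac{(1-\eps)y^2}{2v^2}\Bigr).
\end{equation}
The next lemma adapts the classical proof of L\'evy's modulus of continuity.

\begin{lemma}\label{lem:max}
Let $Z$ range over a family of continuous adapted $\bbR^{m\times d}$-valued processes on $[0,1]$ for which $Z^*:=\sup_t\|Z_t\|_\op$ is bounded in every $L^q(\Omega)$, $q<\infty$. Define $\Sigma$ and $\delta$ in one of the following ways.
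\begin{enumerate}
\item Fix $\beta\in(0,1)$. Let $[f]_{2,\beta,1/2}\leq1$, suppose that $I:=f\star Z$ has $\beta$-H\"older continuous paths, and set $\Sigma:=\sup_{0<t-s\leq\delta}(t-s)^{-\beta}|I_t-I_s|$.
\item Let $\|f\|_{L^2}\leq1$ and $t_1,\dots,t_n\in[0,1]$. Set $\Sigma:=\max_i|(f\star Z)_{t_i}|/\sqrt{\log n}$ and $\delta:=1/n$.
\end{enumerate}
Then $\|\Sigma\|_p\leq\sqrt2\,\|Z^*\|_p+o(1)$ as $\delta\to0$, uniformly in $f$, $Z$ and the points $t_i$.
\end{lemma}

\begin{proof}
Fix $\lambda_0>\sqrt2$. We claim that there are $c,C>0$ such that
\begin{equation}\label{eq:tail}
\bbP(\Sigma>\lambda a,\ Z^*\leq a)\leq C\delta^{c\lambda^2},\qquad a>0,\quad\lambda\geq\lambda_0,\quad\delta\leq\tfrac14 .
\end{equation}
In case (ii), this follows from \eqref{eq:expineq} with small $\eps$ and a union bound.

In case (i), fix a large integer $r$. Let $\Sigma'$ be the supremum of the H\"older quotients of $I$ over all $s,t\in2^{-l}\bbZ\cap[0,1]$ with $0<t-s\leq2^{r-l}$, and over all $l$ with $2^{r-l}<2\delta$. Given any $s<t$ with $t-s\leq\delta$, choose $l$ with $2^{r-l-1}<t-s\leq2^{r-l}$, and round both points inwards to $2^{-l}\bbZ$. This shows that $\Sigma\leq\Sigma'+2^{1+(1-r)\beta}\Sigma$. As $\Sigma$ is finite, $\Sigma\leq(1+\eps)\Sigma'$ for large $r$. Level $l$ contains at most $2^{l+r}$ pairs. By \eqref{eq:expineq},
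\[
\bbP(\Sigma'>ya,\ Z^*\leq a)\leq C_\eps\sum_{l\colon2^{r-l}<2\delta}2^{l+r}\,2^{(r-l)(1-\eps)y^2/2}.
\]
With $y=\lambda/(1+\eps)$ and small $\eps$, this gives \eqref{eq:tail}.

Now let $\eps>0$ be arbitrary, and split $\Omega$ into the events $\{(i-1)\eps\leq Z^*<i\eps\}$, $i\geq1$. The Cauchy--Schwarz inequality and \eqref{eq:tail} with $a=i\eps$ yield
\[
\bbE\bigl[(\Sigma-\lambda_0(Z^*+\eps))_+^p\bigr]\leq C\delta^{c}\sum_{i\geq1}(i\eps)^p\,\bbP\bigl(Z^*\geq(i-1)\eps\bigr)^{1/2}.
\]
The series is bounded uniformly in $Z$. We let $\delta\to0$, and then $\eps\to0$ and $\lambda_0\to\sqrt2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} E.~Abi~Jaber and O.~El~Euch, \emph{Multifactor approximation of rough volatility models}, SIAM J. Financial Math., 10 (2019).

\bibitem{AK} A.~Alfonsi and A.~Kebaier, \emph{Approximation of stochastic Volterra equations with kernels of completely monotone type}, Math. Comp., 93 (2024).

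\bibitem{And} J.-E.~Andersson, \emph{Rational approximation to functions like $x^\alpha$ in integral norms}, Anal. Math., 14 (1988).

\bibitem{BB1} C.~Bayer and S.~Breneis, \emph{Markovian approximations of stochastic Volterra equations with the fractional kernel}, Quant. Finance, 23 (2023).

\bibitem{BB2} C.~Bayer and S.~Breneis, \emph{Weak Markovian approximations of rough Heston}, arXiv preprint, 2023.

\bibitem{BH} D.~Braess and W.~Hackbusch, \emph{On the efficient computation of high-dimensional integrals and the approximation by exponential sums}, in Multiscale, Nonlinear and Adaptive Approximation, Springer, 2009.

\bibitem{CC} P.~Carmona and L.~Coutin, \emph{Fractional Brownian motion and the Markov property}, Electron. Commun. Probab., 3 (1998).

\bibitem{CKP} N.~Corneille, K.~Kirchner, and P.~Pezzoli~Frigerio, \emph{Convergence in H\"older norms for Markovian approximations of stochastic Volterra equations}, arXiv:2609.17472, 2026.

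\bibitem{Harms} P.~Harms, \emph{Strong convergence rates for Markovian representations of fractional processes}, Discrete Contin. Dyn. Syst. Ser. B, 26 (2021).

\bibitem{HHT} A.~Herremans, D.~Huybrechs, and L.~N.~Trefethen, \emph{Resolution of singularities by rational functions}, SIAM J. Numer. Anal., 61 (2023).

\bibitem{Koyama} Y.~M.~Koyama, \emph{Exponential sum approximations of finite completely monotonic functions}, arXiv:2301.08931, 2023.

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{Newman} D.~J.~Newman, \emph{Rational approximation to $|x|$}, Michigan Math. J., 11 (1964).

\bibitem{Ogata} H.~Ogata, \emph{A numerical integration formula based on the Bessel functions}, Publ. Res. Inst. Math. Sci., 41 (2005).

\bibitem{DLMF} F.~W.~J.~Olver, D.~W.~Lozier, R.~F.~Boisvert, and C.~W.~Clark, eds., \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

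\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{Song} Y.~Song, \emph{The cost of long memory: state, context, and stability complexity in sequence models}, arXiv:2610.08816, 2026.

\bibitem{Stahl} H.~R.~Stahl, \emph{Best uniform rational approximation of $x^\alpha$ on $[0,1]$}, Acta Math., 190 (2003).

\bibitem{TNW} L.~N.~Trefethen, Y.~Nakatsukasa, and J.~A.~C.~Weideman, \emph{Exponential node clustering at singularities for rational approximation, quadrature, and PDEs}, Numer. Math., 147 (2021).

\bibitem{Vya} N.~S.~Vyacheslavov, \emph{On the approximation of $x^\alpha$ by rational functions}, Math. USSR-Izv., 16 (1981).

\bibitem{XY} S.~Xiang and S.~Yang, \emph{The root-exponential convergence of lightning plus polynomial approximation on corner domains}, arXiv:2401.03659, 2024.

\end{thebibliography}

\end{document}
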